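\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{{\mbox{\ }~\hfill
\mbox{\large $\Box$} \par \vskip 10pt}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quantitative strong unique continuation for the Lam\'e system via the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal three-ball
inequalities and the bound on the vanishing order that Lin, Nakamura,
Uhlmann and Wang obtained for the Lam\'e system in dimension $n\ge2$,
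with $\mu$ Lipschitz and $\lambda$ bounded. The only Carleman estimate
needed is one for the constant coefficient Dirac operator, which
follows from an integration by parts. The same argument gives a
doubling inequality.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain with $0\in\Omega$.
We consider coefficients $\mu\in C^{0,1}(\Omega)$ and
$\lambda,\rho\in L^\infty(\Omega)$ for which
\begin{equation}\label{coef}
\begin{cases}
\mu\ge\delta_0,\qquad \lambda+2\mu\ge\delta_0\quad\text{a.e. in }\Omega,\\
\|\mu\|_{L^\infty}+\|\nabla\mu\|_{L^\infty}+\|\lambda\|_{L^\infty}\le M_0,
\qquad \|\rho\|_{L^\infty}\le M_0,
\end{cases}
\end{equation}
where $\delta_0,M_0>0$. Our subject is the Lam\'e system
\begin{equation}\label{lame}
\div\big(\mu(\nabla u+(\nabla u)^t)\big)+\nabla(\lambda\div u)+\rho u=0
\quad\text{in }\Omega
\end{equation}
for a real or complex vector field $u=(u_1,\dots,u_n)^t$ of class
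$H^1_{loc}$, with $(\nabla u)_{jk}=\partial_ku_j$.

The system has the strong unique continuation property if $u=0$ is
the only solution with a zero of infinite order. This property has
been established under successively weaker hypotheses:
\begin{itemize}
\item $\lambda,\mu\in C^{1,1}$, $n\ge2$: Alessandrini and Morassi
\cite{AM}, by frequency functions.
\item $\lambda,\mu\in C^{0,1}$: Lin and Wang \cite{LW} for $n=2$,
Yu \cite{Yu} for $n=3$, and Lin, Nakamura and Wang \cite{LNW} for all
$n\ge2$, the last with optimal three-ball inequalities.
\item $\lambda\in L^\infty$, $\mu\in C^{0,1}$, $n=2$: Escauriaza \cite{Es}.
\item $\lambda\in L^\infty$, $\mu\in C^{0,1}$, $n\ge2$: Lin, Nakamura,
Uhlmann and Wang \cite{LNUW}, with optimal three-ball inequalities,
and Koch, Lin and Wang \cite{KLW}, with doubling inequalities.
\end{itemize}

The purpose of this paper is to give a simpler proof of the theorems
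of \cite{LNUW}. Both \cite{LNUW} and \cite{KLW} work with a second
order system for $u$ and $v=\mu^{-1}(\lambda+2\mu)\div u$. They need
an interior estimate for $\nabla v$, and Carleman estimates for the
Laplacian with a source in divergence form. The latter carry most of
the difficulty. In \cite{LNUW} they are taken from \cite{LNW}, where
the Laplacian is factored into pseudodifferential operators and one
factor is inverted using spherical harmonics. In \cite{KLW}, which
follows \cite{KT}, they come from an auxiliary elliptic problem, an
expansion in spherical harmonics, and weights that satisfy a spectral
gap condition.

None of these tools is used here. We combine $(\lambda+2\mu)\div u$ and
$\mu\operatorname{curl}u$ into a single matrix $F$. The Dirac operator
applied to $u$ is then controlled by $F$, and the Dirac operator
applied to $F$ is controlled by $u$ and $\nabla u$. Two applications
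of one first order Carleman estimate and Caccioppoli's inequality
complete the argument.

Several of the ingredients have precedents. The closest is Eller's
factorization of the three-dimensional Lam\'e operator into two first
order elliptic operators \cite{El}, which gave weak unique
continuation for $\lambda,\mu\in C^1$. First order reductions in the
plane appear in \cite{LW,Es}, and the Dirac form of the constant
coefficient system is familiar in Clifford analysis (see \cite{AAA}).
As in \cite{Es,LNUW}, we keep $\lambda$ inside an unknown so that it
is never differentiated. Carleman estimates for the Dirac operator go
back to Jerison \cite{Je}, and Lemma~\ref{carl} below is of a known
type (see \cite{DO} and \cite[Lemma~2.2]{Ca}). Pairing two weights that
are convex in $\log|x|$ is also done in \cite{KLW}, and Bakri \cite{Ba}
obtains doubling from an extra Carleman term at the inner radius. Our
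contribution is a reduction and a weight with which these ideas give
the full theorems by elementary means.

Write $B_r=\{|x|<r\}$, and fix $R_0\in(0,1]$ with $B_{R_0}\subset\Omega$.
The following are Theorems~1.1 and~1.2 of \cite{LNUW}, with the
constants made explicit.

\begin{theorem}[Optimal three-ball inequalities]\label{thm1}
There is $\tilde R\in(0,1/e)$, determined by $n,M_0,\delta_0$, with
the following property. Let $u\in H^1_{loc}(B_{R_0})$ solve
\eqref{lame} in $B_{R_0}$, and let $0<R_1<R_2<R_3\le R_0$ with
$R_2/R_3<\tilde R$. Then
\begin{equation}\label{three}
\int_{B_{R_2}}|u|^2dx\le C\left(\int_{B_{R_1}}|u|^2dx\right)^{\tau}
\left(\int_{B_{R_3}}|u|^2dx\right)^{1-\tau},
\end{equation}
where
\begin{equation}\label{const}
C=4\Big(\frac{R_3}{R_2}\Big)^2,\qquad
\tau=\frac{\log(e\tilde RR_3/R_2)}{\log(R_3/R_1)}\in(0,1).
\end{equation}
In particular, $C$ does not depend on $R_1$, and $\tau\log(1/R_1)$ has
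a finite positive limit as $R_1\to0$.
\end{theorem}

\begin{theorem}\label{thm2}
For each solution $u\in H^1_{loc}(\Omega)$ of \eqref{lame} other than
$u=0$, there are $K,m>0$ such that
\begin{equation}\label{order}
\int_{B_R}|u|^2dx\ge KR^m\qquad\text{for all small }R>0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
Fix $0<R_3<R_0$ and $0<R_2<\tilde RR_3$, and let $C$ be as in
\eqref{const}. We shall prove \eqref{order} for $0<R<R_2$ with
\begin{equation}\label{Km}
K=\int_{B_{R_3}}|u|^2dx,\qquad
m=\log C+\log\frac{\int_{B_{R_3}}|u|^2dx}{\int_{B_{R_2}}|u|^2dx}.
\end{equation}
We also obtain a doubling inequality of the kind proved in
{\rm\cite{KLW}}:
\begin{equation}\label{doub}
\int_{B_{2r}}|u|^2dx\le16\,\tilde R^{-m}\int_{B_r}|u|^2dx,\qquad 0<r<R_2.
\end{equation}
\end{remark}

\section{Reduced system and estimates}\label{sec2}

Throughout, $u\in H^1_{loc}(B_{R_0})$ solves \eqref{lame} in $B_{R_0}$.
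We write $X\lesssim Y$ when $X$ is at most $Y$ times a constant
determined by $n,M_0,\delta_0$.

Fix Hermitian $N\times N$ matrices $\gamma_1,\dots,\gamma_n$ with
\[
\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I.
\]
For example, take $N=2^n$ and
$\gamma_j=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)^{\otimes(j-1)}
\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)
\otimes\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)^{\otimes(n-j)}$.
We give complex $N\times N$ matrices the real inner product
$\langle P,Q\rangle=N^{-1}\operatorname{Re}\tr(P^*Q)$, with norm
$|\cdot|$. The corresponding $L^2$ product and norm are $(\cdot,\cdot)$
and $\|\cdot\|$. For $a\in\C^n$ put $\gamma(a)=\sum_ja_j\gamma_j$.
Since $\tr(\gamma_i\gamma_j)=N\delta_{ij}$, we have $|\gamma(a)|=|a|$.
If $a$ is real, then $\gamma(a)^*\gamma(a)=|a|^2I$, so
$|\gamma(a)P|=|a||P|$.

The Dirac operator $D=\sum_j\gamma_j\partial_j$ acts on matrix valued
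functions. It is skew-symmetric, $D^2=\Delta$, and
$D(fW)=fDW+\gamma(\nabla f)W$ for scalar $f$. The first two facts give
\begin{equation}\label{grad}
\|DW\|=\|\nabla W\|\qquad\text{for compactly supported }W\in H^1.
\end{equation}

Our unknowns are
\[
U=\gamma(u),\qquad F=\mu\,DU+(\lambda+\mu)(\div u)I.
\]
Clearly $|U|=|u|$ and $|F|\lesssim|\nabla u|$. From $N^{-1}\tr DU=\div u$
we get $\langle(\div u)I,DU\rangle=|\div u|^2$, and hence
$|\div u|\le|DU|$. Therefore
\begin{equation}\label{pos}
\langle F,DU\rangle=\mu\big(|DU|^2-|\div u|^2\big)+(\lambda+2\mu)|\div u|^2
\ge\delta_0|DU|^2.
\end{equation}
Next, the Leibniz rule holds in $H^{-1}_{loc}$ for the product of the
Lipschitz function $\mu$ and an $L^2_{loc}$ function. Together with
$D^2=\Delta$ and \eqref{lame}, it gives
\begin{align*}
DF&=\gamma(\nabla\mu)DU+\gamma\big(\mu\Delta u+\nabla((\lambda+\mu)\div u)\big)\\
&=\gamma(\nabla\mu)DU+\gamma\big((\div u)\nabla\mu-(\nabla u+(\nabla u)^t)\nabla\mu-\rho u\big).
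\end{align*}
Thus $DF\in L^2_{loc}$, and we have reached the reduced system
\begin{equation}\label{red}
|DU|\lesssim|F|\lesssim|\nabla u|,\qquad |DF|\lesssim|\nabla u|+|u|.
\end{equation}

We need two estimates, both proved in Section~\ref{sec4}. The first is
the Carleman estimate. Let $\vartheta=x\cdot\nabla$, which is the
derivative with respect to $\log|x|$.

\begin{lemma}\label{carl}
Let $\varphi\in C^\infty(\R^n\setminus\{0\})$ be real and radial.
If $W\in L^2$ has compact support in $\R^n\setminus\{0\}$ and
$DW\in L^2$, then
\[
\int(\vartheta^2\varphi)\,e^{2\varphi}|W|^2dx\le\int|x|^2e^{2\varphi}|DW|^2dx.
\]
\end{lemma}

The second is Caccioppoli's inequality, which we shall use with
weights as well as with cutoffs.

\begin{lemma}\label{cacc}
For every real $\zeta\in C_0^\infty(B_{R_0})$,
\[
\|\zeta\nabla u\|\lesssim\|\zeta u\|+\big\||\nabla\zeta|\,u\big\|.
\]
\end{lemma}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{sec3}

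Write $\|u\|_r=\|u\|_{L^2(B_r)}$. All the results of
Section~\ref{sec1} follow from one inequality.

\begin{proposition}\label{prop}
There is $A>1$, determined by $n,M_0,\delta_0$, such that
\begin{equation}\label{key}
\Big(\frac sR+\frac rs\Big)\|u\|_s\le
\Big(\frac{As}{r}\Big)^\beta\|u\|_r+\Big(\frac{As}{R}\Big)^\beta\|u\|_R
\end{equation}
whenever $R<R_0$, $0<r<s\le R/A$ and $\beta\ge1$.
\end{proposition}

\noindent{\bf Proof.} Put $t=\varepsilon R$, where $\varepsilon\in(0,1)$
will be fixed below. Until then, no implied constant depends on
$\varepsilon$. We shall take $A\ge4/\varepsilon$, so we may assume
$r<s\le t/4$. Define
\[
p=\frac{|x|}{t}+\frac{r}{|x|},\qquad \psi=|x|^{-\beta}e^{\beta p}.
\]
Since $\vartheta^2p=p$ and $|\vartheta p|\le p$, we have
\begin{equation}\label{conv}
\vartheta^2\log\psi=\beta p,\qquad
\vartheta^2\log p=1-(\vartheta p/p)^2\ge0,\qquad
\vartheta^2\log|x|=0.
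\end{equation}
On the annulus $r/4\le|x|\le t/2$ we also have
\begin{equation}\label{size}
p\le5,\qquad |x|\le\min(1,\varepsilon p),\qquad
|x||\nabla\psi|=\beta|\vartheta p-1|\psi\le6\beta\psi.
\end{equation}
Choose a smooth $\chi$ supported in this annulus, with $0\le\chi\le1$,
$|x||\nabla\chi|\lesssim1$, and $\chi=1$ for $r/2\le|x|\le t/4$. Then
$\nabla\chi$ is supported in $\Gamma=\Gamma_r\cup\Gamma_t$, where
$\Gamma_\ell=\{\ell/4\le|x|\le\ell/2\}$. All terms containing
$\nabla\chi$ will be bounded by
\[
E=\|\psi u\|_{L^2(\Gamma)}+\big\||x|\psi\nabla u\big\|_{L^2(\Gamma)}.
\]

Apply Lemma~\ref{carl} first to $W=\chi U$ with $e^\varphi=p^{1/2}\psi$,
and then to $W=\chi F$ with $e^\varphi=|x|\psi$. In both cases
$\vartheta^2\varphi\ge\beta p$ by \eqref{conv}. Using \eqref{red} and
writing $\zeta=|x|^2\psi\chi$, we obtain
\begin{align}
\beta^{1/2}\|p\psi\chi u\|
&\le\big\||x|p^{1/2}\psi D(\chi U)\big\|
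\lesssim\big\||x|p^{1/2}\psi\chi F\big\|+E,\label{s1}\\
\beta^{1/2}\big\||x|p^{1/2}\psi\chi F\big\|
&\le\big\||x|^2\psi D(\chi F)\big\|
\lesssim\|\zeta\nabla u\|+\|\zeta u\|+E.\label{s2}
\end{align}
By \eqref{size},
\[
\zeta+|\nabla\zeta|\lesssim\beta|x|\psi\chi+\psi\mathbf 1_\Gamma
\le\varepsilon\beta p\psi\chi+\psi\mathbf 1_\Gamma,
\]
so Lemma~\ref{cacc} gives
\begin{equation}\label{s3}
\|\zeta\nabla u\|+\|\zeta u\|\lesssim\varepsilon\beta\|p\psi\chi u\|+E.
\end{equation}
The two factors $\beta^{1/2}$ gained in \eqref{s1} and \eqref{s2} cancel
the factor $\beta$ lost in \eqref{s3}. Combining the three estimates,
we find
\[
\|p\psi\chi u\|\le C_1\big(\varepsilon\|p\psi\chi u\|+E\big)
\]
with $C_1=C_1(n,M_0,\delta_0)\ge1$. Now fix $\varepsilon=1/(2C_1)$.
Then $\|p\psi\chi u\|\le2C_1E$.

It remains to remove the weights. For $r\le|x|\le s$ we have $\chi=1$,
and since $\beta\ge1$ and $t\le R$,
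\[
p\psi\ge\frac{|x|^{1-\beta}}{t}+r|x|^{-1-\beta}
\ge\Big(\frac sR+\frac rs\Big)s^{-\beta}.
\]
For $\ell\in\{r,t\}$ we have $\psi\le(4e^5/\ell)^\beta$ on $\Gamma_\ell$.
Also $\ell\|\nabla u\|_{\ell/2}\lesssim\|u\|_\ell$, by Lemma~\ref{cacc}
with a standard cutoff. Hence
\[
\Big(\frac sR+\frac rs\Big)\|u\|_{L^2(B_s\setminus B_r)}\lesssim s^\beta E
\lesssim\Big(\frac{4e^5s}{r}\Big)^\beta\|u\|_r
+\Big(\frac{4e^5s}{\varepsilon R}\Big)^\beta\|u\|_R.
\]
Add $(s/R+r/s)\|u\|_r\le2\|u\|_r$ to this. Because $\beta\ge1$, the
constants can be absorbed into $A^\beta$, and \eqref{key} follows.
\eproof

\noindent{\bf Proof of Theorem~\ref{thm1}.} Set $\tilde R=1/(eA)$.
The constants \eqref{const} are continuous in $R_3$, so we may assume
$R_3<R_0$, and then all norms below are finite. Let $\theta=AR_2/R_3$.
Then $R_1/R_3<\theta<1/e$, and the exponent in \eqref{const} satisfies
$\theta=(R_1/R_3)^\tau$. In particular $0<\tau<1$. By \eqref{key},
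\[
\frac{R_2}{R_3}\|u\|_{R_2}\le
\theta^\beta\left(\Big(\frac{R_3}{R_1}\Big)^\beta\|u\|_{R_1}+\|u\|_{R_3}\right)
\]
for $\beta\ge1$. This is also true for $0\le\beta<1$, since then
$\theta^\beta\ge R_2/R_3$. If $\|u\|_{R_1}=0$, let $\beta\to\infty$ to
get $\|u\|_{R_2}=0$. Otherwise choose $\beta\ge0$ with
$(R_3/R_1)^\beta=\|u\|_{R_3}/\|u\|_{R_1}$. Then
$\theta^\beta=(\|u\|_{R_1}/\|u\|_{R_3})^\tau$, so
\[
\|u\|_{R_2}\le\frac{2R_3}{R_2}\,\|u\|_{R_1}^\tau\|u\|_{R_3}^{1-\tau}.
\]
Squaring gives \eqref{three}.
\eproof

\noindent{\bf Proof of Theorem~\ref{thm2} and Remark~\ref{rem}.}
Let $Z$ be the open set of points of $\Omega$ near which $u$ vanishes.
Given $x_0\in\overline Z\cap\Omega$, choose $d\in(0,1]$ so that $\Omega$
contains the ball of radius $2d$ about $x_0$, and choose $y\in Z$ with
$|y-x_0|<\tilde Rd/2$. Theorem~\ref{thm1}, centered at $y$ with outer
radius $d$, middle radius $\tilde Rd/2$ and a small inner radius, shows
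that $x_0\in Z$. Since $\Omega$ is connected and $u\ne0$, the set $Z$
is empty. Thus $K$ and $m$ in \eqref{Km} are finite and positive.

For $0<R<R_2$, inequality \eqref{three} with $R_1=R$ says that
$\|u\|_R^2\ge Ke^{-m/\tau}$. By \eqref{const}, $1/\tau\le\log(R_3/R)$.
Therefore
\begin{equation}\label{low}
\|u\|_R^2\ge K(R/R_3)^m\ge KR^m,
\end{equation}
which is \eqref{order}.

Finally, let $0<r<R_2$. We have $2r<R_3/A$ and $m\ge\log C>2$, so
\eqref{key} applies with $s=2r$, $R=R_3$ and $\beta=m/2$. In view of
\eqref{low}, it gives
\[
\tfrac12\|u\|_{2r}\le(2A)^{m/2}\big(\|u\|_r+(r/R_3)^{m/2}\|u\|_{R_3}\big)
\le2(2A)^{m/2}\|u\|_r.
\]
Since $2A<1/\tilde R$, this proves \eqref{doub}.
\eproof

\section{Proofs of Lemmas~\ref{carl} and \ref{cacc}}\label{sec4}

\noindent{\bf Proof of Lemma~\ref{carl}.} Mollification commutes with
$D$, so we may assume $W\in C_0^\infty(\R^n\setminus\{0\})$. The
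anticommutation relations give
\[
\gamma(x)D=\vartheta+L,\qquad
L=\sum_{i<j}\gamma_i\gamma_j(x_i\partial_j-x_j\partial_i).
\]
Each term of $L$ is a product of two commuting skew-symmetric
operators, so $L$ is symmetric. Being built from rotation fields, $L$
commutes with $\vartheta$ and with multiplication by radial functions.
Thus, for $w=e^\varphi W$,
\[
e^\varphi\gamma(x)DW=Tw+Sw,\qquad
T=\vartheta+\frac n2,\qquad S=L-\frac n2-(\vartheta\varphi).
\]
Here $T$ is skew-symmetric, $S$ is symmetric, and $ST-TS$ is
multiplication by $\vartheta^2\varphi$. It follows that
\[
\big\||x|e^\varphi DW\big\|^2=\|Tw+Sw\|^2\ge2(Tw,Sw)
=((ST-TS)w,w)=\int(\vartheta^2\varphi)|w|^2dx,
\]
as required.
\eproof

\noindent{\bf Proof of Lemma~\ref{cacc}.} Put $X=\|\zeta\nabla u\|$ and
$Y=\|\zeta u\|+\||\nabla\zeta|\,u\|$. By \eqref{pos}, an integration by
parts, and \eqref{red},
\[
\delta_0\|\zeta DU\|^2\le(F,\zeta^2DU)
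=-(DF,\zeta^2U)-2(\zeta F,\gamma(\nabla\zeta)U)\lesssim(X+Y)Y.
\]
On the other hand, \eqref{grad} gives
\[
X\le\|\nabla(\zeta U)\|+Y=\|D(\zeta U)\|+Y\le\|\zeta DU\|+2Y.
\]
Hence $X^2\lesssim XY+Y^2$, and so $X\lesssim Y$.
\eproof

\end{document}
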